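\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\D}{\Delta}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title[The sharp asymmetric Hurwitz theorem]{Non-convex geometry of numbers and \\ the sharp asymmetric Hurwitz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1945, Segre extended Hurwitz's theorem to approximations with unequal tolerances on the two sides of an irrational number, by estimating the critical determinant of the non-convex region $-k<xy<1$.
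For $k\geq 1$ his constant is best possible only when $k$ is an integer.
We determine the best constant for every $k$.
The extremal numbers have Sturmian continued fractions, the periodic ones are governed by the equation $x^2+y^2+z^2=xyz+5$, and for uncountably many $k$ no quadratic irrational is extremal.
We also find exactly those $k$ for which Borel's theorem on consecutive convergents has an analogue with the best constant.
\end{abstract}

\maketitle

\section{Introduction}

An irrational number $\alpha$ can be approached by fractions from below or from above. The quality of the two kinds of approximation is measured by
\[
\mu^+(\alpha)=\limsup_{s\to\infty}\frac1{s(s\alpha-\fl{s\alpha})},\qquad
\mu^-(\alpha)=\limsup_{s\to\infty}\frac1{s(\ce{s\alpha}-s\alpha)}.
\]
Hurwitz's theorem gives $\max\{\mu^+(\alpha),\mu^-(\alpha)\}\geq\sqrt5$, with equality for $\varphi=\frac12(1+\sqrt5)$.
The constant $\sqrt5$ is the critical determinant of the region $|xy|<1$.
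Here a lattice is admissible for a region if it meets the region only at the origin, the critical determinant is the infimum of the determinants of the admissible lattices, and an admissible lattice attaining it is called critical.
Andersen, Duke, Hacking, and Woodall \cite{ADHW} reached Hurwitz's constant as a limit, using the non-convex $L^p$ balls with $p\to0$. They obtained continued fractions whose convergents nearly satisfy Hurwitz's inequality and which skip boundedly many regular convergents at a time.

Hurwitz's region belongs to the family
\[
\mathcal S_k=\{(x,y)\in\R^2:-k<xy<1\}.
\]
Up to scaling, these are all of the centrally symmetric star domains of finite critical determinant that are preserved by the maps $(x,y)\mapsto(t^{-1}x,ty)$, $t>0$.
By reflection it is enough to consider $k\geq1$.
The critical determinant $\D(k)$ of $\mathcal S_k$ controls the solutions $r/s$ of
\begin{equation}\label{eq:segre}
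-\frac{k}{Cs^2}<\alpha-\frac rs<\frac1{Cs^2}.
\end{equation}
Segre \cite{Seg} proved that $\D(k)\geq\sqrt{k^2+4k}$, and that \eqref{eq:segre} has infinitely many solutions when $C=\sqrt{k^2+4k}$; see also Mahler \cite{Mah}.
This is sharp only for integral $k$.
The non-integral case was taken up by Ollerenshaw \cite{Oll}, Tornheim \cite{Torn}, and Lekkerkerker \cite{Lek}; see \cite{GL} for background and \cite{HT,Lin} for the related one-sided problem.
We claim no novelty for the simplest individual values of $\D(k)$, but to our knowledge the function $\D$ has not been determined before.

In this paper we determine it. For real $\om\geq1$ define the doubly infinite sequence $w^\om$ and the number $\alpha_\om$ by
\begin{equation}\label{eq:alpha-omega}
w^\om_n=\fl{n\om}-\fl{(n-1)\om},\qquad
\alpha_\om=[0;w^\om_1,1,w^\om_2,1,w^\om_3,1,\ldots],
\end{equation}
where the brackets denote a regular continued fraction. Put
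\[
A(\om)=\mu^+(\alpha_\om),\qquad B(\om)=\mu^-(\alpha_\om).
\]
For an integer $m$ we have $A(m)=mB(m)=\sqrt{m^2+4m}$.
We will see that $A$ is strictly increasing and $B$ is strictly decreasing, so we may define
\[
\om(k)=\sup\{\om\geq1:A(\om)\leq kB(\om)\}.
\]

\begin{theorem}\label{thm:main}
Let $k\geq1$ and $\om=\om(k)$.
\begin{enumerate}
\item The critical determinant of $\mathcal S_k$ is $\D(k)=\max\{A(\om),\,kB(\om)\}$.
\item If $0<C<\D(k)$, then \eqref{eq:segre} has infinitely many solutions for every irrational $\alpha$.
\item If $C>\D(k)$, then \eqref{eq:segre} has only finitely many solutions for $\alpha=\alpha_\om$.
\end{enumerate}
\end{theorem}

The answer has an arithmetic structure resembling that of Markov's theorem.
For $\om=m/q$ in lowest terms, the sequence $w=w^\om$ has period $q$. Consider the matrix
\begin{equation}\label{eq:matrix}
M_\om=\begin{pmatrix}w_1+1&w_1\\1&1\end{pmatrix}\cdots\begin{pmatrix}w_q+1&w_q\\1&1\end{pmatrix}
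\end{equation}
and the products obtained by permuting its factors cyclically.
Let $T_\om$ be their common trace, $U_\om$ the least of their lower left entries, and $V_\om$ the least of their upper right entries.
Set $k_\om=V_\om/U_\om$. Some values are given in Table~\ref{tab:values}.

\begin{theorem}\label{thm:structure}
The function $k\mapsto\om(k)$ is nondecreasing and maps $[1,\infty)$ onto itself.
\begin{enumerate}
\item If $\om$ is rational, then $\{k:\om(k)=\om\}$ is a closed interval of positive length which contains $k_\om$ and has endpoints in $\Q(\sqrt{T_\om^2-4})$. On this interval
\[
\D(k)=\sqrt{T_\om^2-4}\,\max\Big\{\frac1{U_\om},\frac k{V_\om}\Big\}.
\]
In its interior, the critical lattice is unique up to the maps $(x,y)\mapsto(t^{-1}x,ty)$.
\item The traces $x,y,z$ attached to two Farey neighbors and their mediant satisfy
\[
x^2+y^2+z^2=xyz+5.
\]
\item Each irrational $\om$ equals $\om(k)$ for exactly one $k$. These $k$ form an uncountable set of Hausdorff dimension zero. For each of them, every quadratic irrational $\alpha$ has $\max\{\mu^+(\alpha),k\mu^-(\alpha)\}>\D(k)$.
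\end{enumerate}
\end{theorem}

The endpoints in (1) are given by \eqref{eq:interval} and Proposition~\ref{prop:AB}. For example, $\om(k)=1$ and $\D(k)=k\sqrt5$ for $1\leq k\leq1+1/\sqrt5$.
We do not know whether the set in (3) contains an algebraic number.

\begin{table}[b]
\centering
\begin{tabular}{c|c|ccc|c|c|c}
$\om$&period of $w^\om$&$T_\om$&$U_\om$&$V_\om$&$k=k_\om$&$\D(k)$&$\sqrt{k^2+4k}$\\
\hline\hline
$1$&$1$&$3$&$1$&$1$&$1$&$2.2361$&$2.2361$\\
$4/3$&$1,1,2$&$26$&$8$&$12$&$3/2$&$3.2404$&$2.8723$\\
$3/2$&$1,2$&$10$&$3$&$5$&$5/3$&$3.2660$&$3.0732$\\
$5/3$&$1,2,2$&$37$&$11$&$19$&$19/11$&$3.3587$&$3.1452$\\
$2$&$2$&$4$&$1$&$2$&$2$&$3.4641$&$3.4641$\\
$5/2$&$2,3$&$18$&$4$&$11$&$11/4$&$4.4721$&$4.3084$\\
$3$&$3$&$5$&$1$&$3$&$3$&$4.5826$&$4.5826$
\end{tabular}
\medskip
\caption{The best constant and Segre's constant for selected values of $k$.}
\label{tab:values}
\end{table}

Borel showed that at least one of any three consecutive convergents satisfies Hurwitz's inequality.
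Asymmetric results of this kind can be found in \cite{KS,Tong}.
With the best constant, such a statement holds for precisely one value of $k$ in each interval of Theorem~\ref{thm:structure}.

\begin{theorem}\label{thm:borel}
Let $k\geq1$ and $C=\D(k)$. The following are equivalent.
\begin{enumerate}
\item We have $k=k_\om$ for some rational $\om\geq1$.
\item There is an $N$ such that, for every irrational $\alpha$, at least one of any $N$ consecutive convergents satisfies \eqref{eq:segre}.
\item For every irrational $\alpha$, the inequality \eqref{eq:segre} has infinitely many solutions.
\end{enumerate}
\end{theorem}

The reduction to doubly infinite continued fractions goes back to Markov (see \cite{CF}), and the use of trace identities in this subject goes back to Cohn \cite{Cohn}.
The sequences $w^\om$ and their basic properties are those of Morse and Hedlund \cite{MH}.
They solve other extremal problems, for instance in the work of Hajek \cite{Haj} and of Bullett and Sentenac \cite{BS}.
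Moreira \cite{Mor} proved that the least value of a typical dynamical Markov spectrum comes from a periodic orbit. Theorem~\ref{thm:structure}(3) shows that the analogous statement has exceptions within Segre's family.

Section~\ref{sec:lattices} translates the problem into one about sequences.
Section~\ref{sec:comparison} contains the main step, in which a sequence is compared with a periodic one by averaging over two positions.
We deduce Theorem~\ref{thm:main} in Section~\ref{sec:critical} and Theorem~\ref{thm:structure} in Section~\ref{sec:structure}, and we prove Theorem~\ref{thm:borel} in Section~\ref{sec:borel}.
Throughout, the terms of all sequences are positive integers.

\section{Geometry of numbers for the region \texorpdfstring{$\mathcal S_k$}{Sk}}\label{sec:lattices}

For a sequence $c=(c_n)_{n\in\Z}$ let
\[
\lambda_n(c)=[c_n;c_{n+1},\ldots]+[0;c_{n-1},c_{n-2},\ldots],\qquad
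H_k(c)=\max\Big\{\sup_{n\text{ odd}}\lambda_n(c),\ k\sup_{n\text{ even}}\lambda_n(c)\Big\}.
\]
A lattice $L$ that is admissible for $\mathcal S_k$ has no nonzero point on the coordinate axes.
We use the classical reduction theory of such lattices \cite{CF,GL}, in the following form.
There are points $P_n=(x_n,y_n)\in L$ for $n\in\Z$, and a sequence $c$, such that
\[
x_n>0,\qquad(-1)^ny_n>0,\qquad P_n=c_nP_{n-1}+P_{n-2}.
\]
Any two consecutive $P_n$ form a basis of $L$, the directions of the $P_n$ tend to the two axes as $n\to\pm\infty$, and
\begin{equation}\label{eq:perron}
|x_{n-1}y_{n-1}|=\det L/\lambda_n(c).
\end{equation}
Every $c$ arises in this way, and $c$ determines $L$ up to positive diagonal matrices.
Likewise, if $\alpha=[c_0;c_1,\ldots]$ has convergents $p_n/q_n$, then the points $P_n=(q_n,q_n\alpha-p_n)$ satisfy the same recurrence, and \eqref{eq:perron} holds for $n\geq1$ with determinant $1$ and with
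\[
\lambda_n(\alpha)=[c_n;c_{n+1},\ldots]+[0;c_{n-1},\ldots,c_1].
\]

Only the points $P_n$ matter, even when the two signs of $xy$ are treated separately.

\begin{lemma}\label{lem:cone}
If a nonzero lattice point $(x,y)$ lies in the cone spanned by $P_{n-2}$ and $P_n$, then $|xy|\geq\min\{|x_{n-2}y_{n-2}|,|x_ny_n|\}$.
\end{lemma}

\begin{proof}
In the basis $P_{n-2},P_{n-1}$, every point of the segment from $P_{n-2}$ to $P_n$ has first coordinate $1$.
Hence $(x,y)$ is a positive integer multiple of a point of this segment.
The segment lies in one quadrant, and the part of a quadrant where $|xy|\geq t$ is convex.
\end{proof}

These cones and their negatives contain all nonzero points of $L$.
Thus $L$ is admissible for $\mathcal S_k$ if and only if $\det L\geq H_k(c)$, and
\begin{equation}\label{eq:delta-inf}
\D(k)=\inf_cH_k(c).
\end{equation}
A point $(s,s\alpha-r)$ with $|s\alpha-r|<1$ and $s$ large lies in a cone with $n$ large.
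So $\mu^+(\alpha)$ and $\mu^-(\alpha)$ are the upper limits of $\lambda_n(\alpha)$ over odd and even $n$, respectively, and \eqref{eq:segre} has infinitely many solutions if and only if infinitely many convergents satisfy it.

\begin{lemma}\label{lem:lagrange}
Every irrational $\alpha$ satisfies $\max\{\mu^+(\alpha),k\mu^-(\alpha)\}\geq\D(k)$.
\end{lemma}

\begin{proof}
We may assume that the left side is finite, so that the partial quotients of $\alpha$ are bounded.
Shift them by even amounts tending to infinity, and let $c$ be a pointwise limit.
Then $H_k(c)$ is at most the left side, and \eqref{eq:delta-inf} applies.
\end{proof}

\begin{lemma}\label{lem:ones}
If $H_k(c)\leq k\sqrt5$ and $H_k(c)<k+3$, then $c_n=1$ for all even $n$.
\end{lemma}

\begin{proof}
Suppose that $c_n\geq2$ with $n$ even. Then $2k<k+3$, so $H_k(c)<6$ and $c_{n\pm1}\leq5$.
This gives $\lambda_n(c)>2+\frac16+\frac16>\sqrt5$, a contradiction.
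\end{proof}

We are therefore led to sequences with $c_{2i}=1$ and $c_{2i-1}=a_i$, where $a=(a_i)_{i\in\Z}$ is bounded. For these we write
\[
\lambda_i^+(a)=\lambda_{2i-1}(c),\quad\lambda^-_i(a)=\lambda_{2i-2}(c),\quad
A(a)=\sup_i\lambda_i^+(a),\quad B(a)=\sup_i\lambda_i^-(a),
\]
so that $H_k(c)=\max\{A(a),kB(a)\}$.

For a one-sided sequence $s=(s_0,s_1,\ldots)$ let $X(s)=1+[s_0;1,s_1,1,s_2,\ldots]$. Then
\begin{equation}\label{eq:X-rec}
X(s_0,s_1,\ldots)=s_0+2-\frac1{X(s_1,s_2,\ldots)}.
\end{equation}
The infimum $I$ of $X$ satisfies $I\geq2$ and $I\geq3-1/I$, so $I\geq\varphi^2$.
With $\eta=\varphi^{-2}$ we obtain
\begin{equation}\label{eq:X-range}
s_0+2-\eta\leq X(s)<s_0+2.
\end{equation}
Call $F=(a_i,a_{i+1},\ldots)$ the \emph{future} and $G=(a_{i-1},a_{i-2},\ldots)$ the \emph{past} of $a$ at $i$. Their terms are indexed from $0$. In this notation
\begin{equation}\label{eq:lambda-X}
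\lambda_i^+(a)=X(F)-\frac1{X(G)},\qquad
\lambda_i^-(a)=1+\frac1{X(F)-1}+\frac1{X(G)-1}.
\end{equation}
The map $X\mapsto b-1/X$ has derivative at most $\frac14$ for $X\geq2$. Hence
\begin{equation}\label{eq:continuity}
|\lambda_i^\pm(a)-\lambda_i^\pm(a')|\ll4^{-N}\qquad\text{if $a_n=a'_n$ for $|n-i|\leq N$.}
\end{equation}

The next lemma says that, in each summand of \eqref{eq:lambda-X}, an earlier change in the sequence always outweighs a later one.

\begin{lemma}\label{lem:steep}
Let $f=\phi\circ X$, where $\phi$ is an increasing M\"obius map with its pole in $[0,1]\cup\{\infty\}$.
Then $f$ is strictly increasing for the lexicographic order.
If $s'$ first differs from $s$ at index $n$, and $s''$ agrees with $s$ at the indices $0,\ldots,n$, then
\[
|f(s'')-f(s)|<|f(s')-f(s)|.
\]
\end{lemma}

\begin{proof}
For $b\geq3$, the map $X\mapsto\phi(b-1/X)$ is again an increasing M\"obius map with its pole in $[0,1]$.
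By \eqref{eq:X-rec} we may therefore assume that $n=0$. Monotonicity then follows from \eqref{eq:X-range}.

Write $X,X',X''$ for the values at $s,s',s''$, and put $b=s_0+2$.
By \eqref{eq:X-range} we have $|X''-X|<\eta<1-\eta<|X'-X|$, which settles the case of a pole at $\infty$.
If the pole is $z\in[0,1]$, then $|\phi(Z)-\phi(X)|$ is a constant multiple of $g(Z)=|Z-X|/(Z-z)$.
Put $t=b-\eta-z$, so that $t\geq2-\eta=\varphi$.
Then $g(X'')<\eta/t$.
We also have $g(X')>(1-\eta)/(t+1)$. This is immediate if $X'<X$, and otherwise it follows from $g(X')\geq g(b+1-\eta)$.
Finally $(1-\eta)/(t+1)\geq\eta/t$, because $(1-\eta)/\eta=\varphi\geq1+1/t$.
\end{proof}

\section{Comparison with periodic sequences}\label{sec:comparison}

A \emph{block} of a sequence is a finite string of consecutive terms.
Once $\om$ is fixed, the \emph{excess} of a block of length $\ell$ is its sum minus $\ell\om$.
We begin with a standard description of the blocks of $w^\om$.

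\begin{lemma}\label{lem:blocks}
A finite string occurs in $w^\om$ if and only if each of its blocks has excess in $(-1,1)$.
In that case it occurs with bounded gaps throughout $w^\om$.
\end{lemma}

\begin{proof}
The condition is clearly necessary.
Conversely, let $S_0=0,S_1,\ldots,S_\ell$ be the partial sums of the string, and put $t=\max_j(S_j-j\om)$.
The condition gives $S_j=\fl{j\om+t}$ for all $j$, and this remains true if $t$ is increased slightly.
If $\om$ is rational, then $i\om\equiv t\pmod1$ for all $i$ in an arithmetic progression.
If $\om$ is irrational, then $i\om$ visits any interval modulo $1$ with bounded gaps.
\end{proof}

By Lemma~\ref{lem:blocks} and \eqref{eq:continuity} we have $A(w^\om)=A(\om)$ and $B(w^\om)=B(\om)$.

The following proposition is the key to the paper.
Its proof does not require us to know where in the period $\lambda_i^\pm(w^\om)$ is largest.

\begin{proposition}\label{prop:key}
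Let $\om=m/q\geq1$ be in lowest terms, and suppose that every block of $a$ of length at most $q$ has excess in $[-1,1]$.
\begin{enumerate}
\item If some block of length $q$ has positive excess, then $A(a)>A(\om)$.
\item If some block of length $q$ has negative excess, then $B(a)>B(\om)$.
\end{enumerate}
When $q=1$, the hypothesis can be weakened to $a_n\leq m+1$ for all $n$.
\end{proposition}

\begin{proof}
Suppose first that $q=1$.
If $a_i=m+1$, then $\lambda_i^+(a)>m+2>A(m)$.
If $a_i\leq m-1$, then
\[
\lambda_i^-(a)^2>\Big(1+\frac1m+\frac1{m+2}\Big)^2=1+\frac4m+\Big(\frac1m-\frac1{m+2}\Big)^2>B(m)^2.
\]

Now let $q\geq2$. Put $w=w^\om$ and $u_n=\ce{n\om}-\ce{(n-1)\om}$.
Then $u_n=w_{n+h}$, where $hm\equiv-1\pmod q$. In particular $q\nmid h$.
Define $S_n$ for $n\in\Z$ by $S_0=0$ and $S_n-S_{n-1}=a_n$.

(1) After a shift we may assume that $S_q=m+1$.
Blocks of length less than $q$ have non-integral excess, which therefore lies in $(-1,1)$.
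Comparing $S_n$ with $S_0$ and with $S_q$, we find that
\begin{equation}\label{eq:two-bounds}
S_n\leq\ce{n\om}\quad(-q<n<q),\qquad S_n\geq\fl{n\om}+1\quad(0<n<2q).
\end{equation}
Both are equalities for $0<n<q$. The first is also an equality at $n=0$, and the second at $n=q$. Taking differences gives two statements.
\begin{enumerate}
\item[(a)] We have $a_n=u_n$ for $1\leq n<q$, and $a_q>u_q$. The largest $n\leq0$ with $a_n\neq u_n$, if there is one, satisfies $a_n>u_n$ or $n\leq1-q$.
\item[(b)] We have $a_n=w_n$ for $1<n\leq q$, and $a_1>w_1$. The smallest $n>q$ with $a_n\neq w_n$, if there is one, satisfies $a_n>w_n$ or $n\geq2q$.
\end{enumerate}

Choose $j\in[2,q+1]$ with $\lambda_j^+(w)=A(\om)$, and choose $i\in[1,q]$ with $i+h\equiv j\pmod q$.
Since $q\nmid h$ we have
\begin{equation}\label{eq:ij}
j-i<q.
\end{equation}
Let $F,G$ be the future and past of $w$ at $j$. They are also the future and past of $u$ at $i$.
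Let $F_i,G_i$ and $F_j,G_j$ be the futures and pasts of $a$ at $i$ and at $j$.

By (a), $F_i$ is lexicographically larger than $F$, and the first difference is at index $q-i$.
By (b), either $F_j\geq F$, or $F_j$ first differs from $F$ at an index at least $2q-j$. This exceeds $q-i$ by \eqref{eq:ij}.
In both cases Lemma~\ref{lem:steep} gives
\[
X(F_i)+X(F_j)>2X(F).
\]
By (b), $G_j$ is larger than $G$, and the first difference is at index $j-2$.
By (a), either $G_i\geq G$, or $G_i$ first differs from $G$ at an index at least $i+q-2$. This exceeds $j-2$ by \eqref{eq:ij}.
Lemma~\ref{lem:steep} with $\phi(X)=-1/X$ gives
\[
-\frac1{X(G_i)}-\frac1{X(G_j)}>-\frac2{X(G)}.
\]
Adding the two inequalities and using \eqref{eq:lambda-X}, we obtain $\lambda_i^+(a)+\lambda_j^+(a)>2A(\om)$.

(2) Assume that $S_q=m-1$. In place of \eqref{eq:two-bounds} we have
\[
S_n\geq\fl{n\om}\quad(-q<n<q),\qquad S_n\leq\ce{n\om}-1\quad(0<n<2q).
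\]
So (a) and (b) hold with $u$ and $w$ interchanged and the inequalities between terms reversed.
Choose $j\in[2,q+1]$ with $\lambda^-_j(u)=B(\om)$, and $i\in[1,q]$ with $i\equiv j+h\pmod q$. Again \eqref{eq:ij} holds.
The same argument, with $\phi(X)=-1/(X-1)$ for both the future and the past, gives $\lambda_i^-(a)+\lambda_j^-(a)>2B(\om)$.
\end{proof}

For a bounded sequence $a$, let $\sigma_\ell$ and $\tau_\ell$ be the least and greatest sums of its blocks of length $\ell$.
Cutting a block of length $\ell\ell'$ in two ways shows that
\begin{equation}\label{eq:sigma-tau}
\sigma_\ell/\ell\leq\tau_{\ell'}/\ell'\qquad\text{for all }\ell,\ell'\geq1.
\end{equation}
The sequence is called \emph{balanced} if $\tau_\ell\leq\sigma_\ell+1$ for all $\ell$.

\begin{proposition}\label{prop:unbalanced}
If $a$ is bounded and not balanced, then there is a rational $\om\geq1$ such that $A(a)>A(\om)$ and $B(a)>B(\om)$.
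\end{proposition}

\begin{proof}
Let $Q$ be the least length with $\tau_Q\geq\sigma_Q+2$.
If $Q=1$, apply Proposition~\ref{prop:key} with $\om=\tau_1-1$.
Otherwise, for $0<\ell<Q$ we have
\[
\sigma_\ell+\sigma_{Q-\ell}\leq\sigma_Q\leq\tau_Q-2\leq\tau_\ell+\tau_{Q-\ell}-2\leq\sigma_\ell+\sigma_{Q-\ell}.
\]
Equality holds throughout. So $\tau_\ell=\sigma_\ell+1$, and the integer $M=\sigma_Q+1=\tau_Q-1$ satisfies
\[
M=\sigma_\ell+\tau_{Q-\ell}=\tau_\ell+\sigma_{Q-\ell}.
\]
Put $\om=M/Q$. The last display and \eqref{eq:sigma-tau} give $\sigma_\ell\leq\ell\om\leq\tau_\ell$.
Thus all blocks of length at most $Q$ have excess in $[-1,1]$, and both values $\pm1$ occur in length $Q$.
The reduced denominator $q$ of $\om$ divides $Q$. By subdividing, we find blocks of length $q$ with excess of each sign.
Now apply Proposition~\ref{prop:key}.
\end{proof}

If $a$ is balanced, its \emph{slope} is $\om=\sup_\ell\sigma_\ell/\ell$.
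By \eqref{eq:sigma-tau}, every block then has excess in $[-1,1]$.
The sequence $w^\om$ is balanced with slope $\om$.
For rational $\om$ we need two further sequences, $w^{\om+}$ and (when $\om>1$) $w^{\om-}$. They are defined by $w_n^{\om\pm}=S^\pm_n-S^\pm_{n-1}$, where
\[
S^+_n=\begin{cases}\ce{n\om}&n\leq0,\\ \fl{n\om}+1&n>0,\end{cases}
\qquad
S^-_n=\begin{cases}\fl{n\om}&n\leq0,\\ \ce{n\om}-1&n>0.\end{cases}
\]

\begin{lemma}\label{lem:balanced}
Let $a$ be balanced with slope $\om$.
If $\om$ is irrational, then $A(a)=A(\om)$ and $B(a)=B(\om)$.
If $\om$ is rational, then $a$ is a shift of $w^\om$, $w^{\om+}$, or $w^{\om-}$, and $A(a)\geq A(\om)$ and $B(a)\geq B(\om)$.
\end{lemma}

\begin{proof}
Suppose that no block has excess $\pm1$. This is always so when $\om$ is irrational.
By Lemma~\ref{lem:blocks}, every block of $a$ occurs in $w^\om$. Conversely, every block of $w^\om$ occurs in $a$, because it recurs in $w^\om$ with bounded gaps.
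The claims follow in this case.

Otherwise $\om=m/q$ is rational, and by subdividing we find a block of length $q$ with excess $\pm1$.
Suppose that the excess is $1$; the other case is symmetric.
Shift this block to the positions $1,\ldots,q$, and let $D_n=S_n-n\om$, with $S_n$ as before.
Then $D_0=0$ and $D_q=1$, so $0\leq D_n\leq1$ for all $n$. This determines $S_n$ when $q\nmid n$.
Since $a$ is balanced, no block of length $q$ has excess $-1$, so $D_{jq}$ is nondecreasing in $j$.
Hence $a=w^{\om+}$. This sequence agrees with $w^\om$ for $n\geq2$, which gives the two inequalities.
\end{proof}

\section{The critical determinant}\label{sec:critical}

In this section we prove Theorem~\ref{thm:main}.
It remains to compare the sequences $w^\om$ with one another.
We write $A(\om+)$ and $B(\om-)$ for one-sided limits, with the convention $B(1-)=B(1)$.

\begin{proposition}\label{prop:AB}
The function $A$ is strictly increasing and left-continuous, and $B$ is strictly decreasing and right-continuous.
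Both are continuous at irrational points. At a rational point,
\[
A(\om+)=A(w^{\om+})>A(\om),\qquad\text{and}\qquad B(\om-)=B(w^{\om-})>B(\om)\ \text{ if }\om>1.
\]
\end{proposition}

\begin{proof}
Let $\mathcal F_N$ be the set of rationals in $[1,\infty)$ with denominator at most $N$.
Let $\om<\om'$ be consecutive in $\mathcal F_N$, with $\om=m/q$.
For $\ell\leq N$ no integer lies strictly between $\ell\om$ and $\ell\om'$. So every block of $w^{\om'}$ of length $\ell$ has sum within $1$ of $\ell\om$.
Some block of $w^{\om'}$ of length $q$ has sum greater than $m$, because the mean of the terms is $\om'$.
Proposition~\ref{prop:key}(1) gives $A(\om')>A(\om)$.
Interchanging the roles of $\om$ and $\om'$ and using part (2) gives $B(\om)>B(\om')$.
Thus $A$ and $B$ are strictly monotonic on the rationals.

If $\om$ and $\om'$ lie in the same component of $[1,\infty)\setminus\mathcal F_N$, then $w^\om$ and $w^{\om'}$ have the same blocks of length $N$, by Lemma~\ref{lem:blocks}. By \eqref{eq:continuity},
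\begin{equation}\label{eq:farey}
|A(\om)-A(\om')|+|B(\om)-B(\om')|\ll2^{-N}.
\end{equation}
This proves continuity at irrational points, and with it strict monotonicity everywhere.
Lemma~\ref{lem:blocks} also shows that any given block of $w^\om$ occurs in $w^{\om'}$ for all $\om'$ near $\om$.
So $A$ and $B$ are lower semicontinuous, and the one-sided continuity follows.

Finally, let $\om=m/q$ and let $\om'$ decrease to $\om$.
Any pointwise limit of shifts of the $w^{\om'}$ is balanced with slope $\om$ and has no block of length $q$ with sum less than $m$.
By Lemma~\ref{lem:balanced} it is a shift of $w^\om$ or of $w^{\om+}$.
The second does occur as a limit, since each $w^{\om'}$ has a block of length $q$ with sum greater than $m$.
From \eqref{eq:continuity} and compactness we get $A(\om+)=\max\{A(\om),A(w^{\om+})\}$.
Moreover $A(w^{\om+})>A(\om)$ by Proposition~\ref{prop:key}. The argument for $B$ is symmetric.
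\end{proof}

It follows that $A/B$ is strictly increasing, and that $\om(k)=\om$ if and only if
\begin{equation}\label{eq:interval}
\frac{A(\om)}{B(\om-)}\leq k\leq\frac{A(\om+)}{B(\om)}.
\end{equation}

\begin{proposition}\label{prop:minimum}
Let $\om=\om(k)$. The minimum of $H_k(c)$ over all $c$ is $\max\{A(\om),kB(\om)\}$.
If $c$ attains it, then $c_{2i}=1$ for all $i$, and $a=(c_{2i-1})$ is balanced with slope $\om$.
\end{proposition}

\begin{proof}
For $\rho\geq1$ put $h(\rho)=\max\{A(\rho),kB(\rho)\}$.
If $\rho<\om$, then \eqref{eq:interval} gives $h(\om)\leq kB(\om-)<kB(\rho)$.
If $\rho>\om$, it gives $h(\om)\leq A(\om+)<A(\rho)$.
So $h$ attains its minimum at $\om$ and nowhere else.

The value $h(\om)$ is attained by $H_k$, with $a=w^\om$. Suppose that $H_k(c)\leq h(\om)$.
Since $h(1)=k\sqrt5$ and $h(\ce k)=A(\ce k)<k+3$, Lemma~\ref{lem:ones} shows that $c$ comes from a bounded sequence $a$.
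By Proposition~\ref{prop:unbalanced}, $a$ is balanced.
If its slope is $\rho$, then Lemma~\ref{lem:balanced} gives $H_k(c)\geq h(\rho)$.
Hence $\rho=\om$ and $H_k(c)=h(\om)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from \eqref{eq:delta-inf} and Proposition~\ref{prop:minimum}.
Part (2) follows from Lemma~\ref{lem:lagrange}.
For (3), note that $\mu^+(\alpha_\om)<C$ and $k\mu^-(\alpha_\om)<C$ by (1).
\end{proof}

\section{Periodic and non-periodic critical lattices}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The first assertion follows from the definition of $\om(k)$ and \eqref{eq:interval}.

(1) Let $w=w^\om$, and let $\left(\begin{smallmatrix}*&V\\U&*\end{smallmatrix}\right)$ be the cyclic permutation of \eqref{eq:matrix} that starts with $w_i$.
As a M\"obius map it has the fixed points $\xi$ and $-\zeta$, where
\[
\xi=[w_i;1,w_{i+1},1,\ldots],\qquad\zeta=[0;1,w_{i-1},1,w_{i-2},\ldots].
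\]
Thus $\xi+\zeta=\sqrt{T_\om^2-4}/U$ and $\xi\zeta=V/U$.
Since $\lambda_i^+(w)=\xi+\zeta$ and $\lambda_i^-(w)=\xi^{-1}+\zeta^{-1}$, we obtain
\[
A(\om)=\frac{\sqrt{T_\om^2-4}}{U_\om},\qquad B(\om)=\frac{\sqrt{T_\om^2-4}}{V_\om},\qquad k_\om=\frac{A(\om)}{B(\om)}.
\]
This gives the formula for $\D(k)$.
By Proposition~\ref{prop:AB}, the interval \eqref{eq:interval} has positive length and contains $k_\om$.

Both tails of $w^{\om+}$ agree with shifts of $w^\om$. So each $\lambda_i^+(w^{\om+})$ lies in $\Q(\sqrt{T_\om^2-4})$, and the upper limit of these numbers as $|i|\to\infty$ is $A(\om)$.
Their supremum $A(\om+)$ is larger than this, so it is attained.
The same reasoning applies to $B(\om-)$, and the statement about the endpoints follows.

The sequence of a critical lattice minimizes $H_k$.
By Proposition~\ref{prop:minimum} and Lemma~\ref{lem:balanced}, it comes from a shift of $w^\om$ or $w^{\om\pm}$.
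The sequence $w^{\om+}$ can occur only if $A(\om+)\leq\D(k)$, which forces $k$ to be the right endpoint of \eqref{eq:interval}.
Similarly, $w^{\om-}$ can occur only if $\om>1$ and $k$ is the left endpoint. This proves uniqueness.

(2) If $\om<\om'$ are Farey neighbors, then the period $(w_1,w_2,\ldots)$ attached to their mediant is the period attached to $\om$ followed by the one attached to $\om'$. This is the standard factorization of a Christoffel word \cite{BLRS}.
So the matrix of the mediant is $M_\om M_{\om'}$.
By Fricke's identity, $x^2+y^2+z^2-xyz-2$ is the trace of the commutator of $M_\om$ and $M_{\om'}$.
This trace is unchanged when a pair $(M,M')$ is replaced by $(M,MM')$ or $(MM',M')$.
It is therefore enough to treat $\om=m$ and $\om'=m+1$.
Then $x=m+2$, $y=m+3$, and $z=xy-2$, so
\[
x^2+y^2+z^2-xyz=(x-y)^2+4=5.
\]

(3) For irrational $\om$, the interval \eqref{eq:interval} is the single point $A(\om)/B(\om)$.
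Fix an integer $J>1$. The set $[1,J]\setminus\mathcal F_N$ has at most $JN^2$ components.
By \eqref{eq:farey}, the points $A(\om)/B(\om)$ with $\om<J$ irrational are covered by $JN^2$ intervals of length $O_J(2^{-N})$.
Letting $N\to\infty$ shows that they form a set of Hausdorff dimension zero.

If $\alpha$ is a quadratic irrational, then $\max\{\mu^+(\alpha),k\mu^-(\alpha)\}=H_k(c)$ for a periodic sequence $c$.
A periodic balanced sequence has rational slope, so Proposition~\ref{prop:minimum} gives $H_k(c)>\D(k)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:borel}}\label{sec:borel}

Let $\om=\om(k)$, and abbreviate $A=A(\om)$ and $B=B(\om)$.
For $\alpha=[c_0;c_1,\ldots]$, say that the index $n$ \emph{fails} if $p_{n-1}/q_{n-1}$ does not satisfy \eqref{eq:segre} with $C=\D(k)$.
By \eqref{eq:perron}, this means that $\lambda_n(\alpha)\leq\D(k)$ when $n$ is odd, and that $k\lambda_n(\alpha)\leq\D(k)$ when $n$ is even.
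For odd $n\geq3$ put
\[
\xi_n=[c_n;c_{n+1},\ldots],\qquad\zeta_n=[0;c_{n-1},\ldots,c_1].
\]
Then
\begin{equation}\label{eq:xi-zeta}
\lambda_n(\alpha)=\xi_n+\zeta_n,\qquad\lambda_{n-1}(\alpha)=\xi_n^{-1}+\zeta_n^{-1},
\end{equation}
and whenever $c_{n+1}=1$ we have
\begin{equation}\label{eq:step}
\xi_n=c_n+1-\frac1{1+\xi_{n+2}},\qquad\zeta_{n+2}=1-\frac1{c_n+1+\zeta_n}.
\end{equation}

We first show that (1) implies (2). In this case $\D(k)=A=kB$.
Suppose that there are arbitrarily long runs of failing indices, where $\alpha$ may vary with the run.
The partial quotients in such a run are less than $A$.
Center the runs at even indices and pass to a pointwise limit $c^*$. Then $H_k(c^*)\leq\D(k)$.
Since $k=k_\om$, the uniqueness argument in Section~\ref{sec:structure} shows that $c^*$ comes from a shift of $w^\om$.
Hence we can find an $\alpha$ and an arbitrarily long range of failing indices on which its partial quotients agree with an even shift of the periodic sequence $c^*$.

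For odd $n$ in this range, let $\xi_n^*$ and $\zeta_n^*$ be the corresponding infinite periodic continued fractions. Put $\delta_n=\xi_n-\xi_n^*$ and $\ep_n=\zeta_n-\zeta_n^*$.
We have $\ep_n\neq0$, because $\zeta_n$ is rational.
By \eqref{eq:step}, the signs of $\delta_n$ and $\ep_n$ do not depend on $n$, and
\begin{equation}\label{eq:growth}
|\delta_{n+2}/\ep_{n+2}|\geq16\,|\delta_n/\ep_n|.
\end{equation}
Each period contains an odd $n$ with $\xi_n^*+\zeta_n^*=A$. Since $n$ fails, there we have
\begin{equation}\label{eq:fail-A}
\delta_n\leq-\ep_n.
\end{equation}
Each period also contains an odd $n$ with $1/\xi_n^*+1/\zeta_n^*=B$. Since $n-1$ fails, there we have
\begin{equation}\label{eq:fail-B}
\delta_n\geq-K_n\ep_n,\qquad\text{where }K_n=\frac{\xi_n\xi_n^*}{\zeta_n\zeta_n^*}\in[1,4A^2].
\end{equation}
If the $\ep_n$ are positive, then \eqref{eq:fail-A} in the first period and \eqref{eq:growth} give $\delta_n<-4A^2\ep_n$ after boundedly many steps. This contradicts \eqref{eq:fail-B}.
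If they are negative, then \eqref{eq:fail-B} in the first period and \eqref{eq:growth} give $\delta_n>-\ep_n$ at all later odd indices of the range. This contradicts \eqref{eq:fail-A}.
So (2) holds.

Clearly (2) implies (3).
To finish, we assume that (1) is false and construct an $\alpha$ for which all large indices fail. By the remark preceding Lemma~\ref{lem:lagrange}, this contradicts (3).

A rational $\zeta\in(0,1)$ has a continued fraction of even length. So it can be written as $[0;c_{\nu-1},\ldots,c_1]$ with $\nu$ odd. With $w=w^\om$, let
\[
\alpha=[0;c_1,\ldots,c_{\nu-1},w_2,1,w_3,1,\ldots].
\]
By \eqref{eq:xi-zeta} and \eqref{eq:step}, for each $j\geq0$ we have $\lambda_{\nu+j}(\alpha)=f_j(\zeta)$, where $f_j$ is a function on $(0,1)$ that is increasing for even $j$ and decreasing for odd $j$.
The oscillation of $f_j$ tends to zero as $j\to\infty$.
At the point $\zeta^*=[0;1,w_1,1,w_0,\ldots]$ we have
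\begin{equation}\label{eq:f-bounds}
f_j(\zeta^*)\leq A\quad(j\text{ even}),\qquad f_j(\zeta^*)\leq B\quad(j\text{ odd}).
\end{equation}

Suppose that $\om$ is rational, so that $A\neq kB$.
If $A>kB$, choose $\zeta<\zeta^*$.
Then every odd index $n\geq\nu$ fails by monotonicity, and every large even index fails because $kB<\D(k)$.
If $A<kB$, choose $\zeta>\zeta^*$ and argue in the same way.

Suppose finally that $\om$ is irrational, so that $\D(k)=A=kB$.
The sequence $u_n=\ce{n\om}-\ce{(n-1)\om}$ is balanced with slope $\om$. It agrees with $w$ for $n\geq2$, while $u_1=w_1+1$.
By Lemma~\ref{lem:balanced}, the bounds \eqref{eq:f-bounds} also hold at the point $\zeta^{**}=[0;1,u_1,1,u_0,\ldots]$, which is different from $\zeta^*$.
Choose a rational $\zeta$ between $\zeta^*$ and $\zeta^{**}$.
Since each $f_j$ is monotonic, the same bounds hold at $\zeta$, and every index $n\geq\nu$ fails. \qed

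\end{document}
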